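\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rigged configurations as energy functions\\ of crystals in nonexceptional affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The rigged configuration bijection $\phi$ on tensor products of
Kirillov--Reshetikhin crystals is defined recursively. In type $A_n^{(1)}$,
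Sakamoto showed that it can also be computed by an algorithm whose input is a
table of energy functions. We prove that in every nonexceptional affine type,
and for arbitrary tensor products, the whole rigged configuration, riggings
included, is given by a closed formula in values of the energy function.
We also write $\phi^{-1}$ as a product of Kashiwara operators and combinatorial
$R$'s. In the exceptional types, a bijection with the expected properties is not
known to exist in general. We show that if it exists, then it is unique and is given by the
same formulas.
\end{abstract}

\section{Introduction}

The combinatorial proofs of the $X=M$ identities rest on a bijection
\[
\phi:\ \mbox{path}\longmapsto\mbox{rigged configuration},
\]
where a path is an element of a tensor product of Kirillov--Reshetikhin (KR)
crystals $B^{a,s}$. The bijection goes back to Kerov, Kirillov and Reshetikhin
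\cite{KKR}. For arbitrary tensor products it was constructed in type $A_n^{(1)}$
by Kirillov, Schilling and Shimozono \cite{KSS}, in type $D_n^{(1)}$ by Okado,
Sakamoto, Schilling and Scrimshaw \cite{OSSS}, and in the other nonexceptional
types by Okado, Schilling and Scrimshaw \cite{OSS2}. In each case it is defined
by a recursion which treats a tableau one letter at a time.

The bijection also linearizes the box-ball systems \cite{KOSTY}, and this has led
to descriptions of it in terms of crystals. For products of the crystals
$B^{1,s}$ of type $A_n^{(1)}$, the inverse map was expressed through the
combinatorial $R$ in \cite{Sak1}. For the same products, Kuniba, Sakamoto and
Yamada \cite{KSY1} identified energies with ultradiscrete tau functions, which are
maxima over subsets of a rigged configuration. They later conjectured formulas of
this kind in type $D_n^{(1)}$ \cite{KSY2}. The result closest to ours is the main
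theorem of Sakamoto \cite{Sak2}, which treats all paths of type $A_n^{(1)}$.
There the tableaux are cut into columns, the energies of the truncated paths are
entered in a table, and a grouping algorithm applied to the table finds $\phi(b)$.
Piecewise linear formulas for products of the $B^{1,s}$ of type $A_n^{(1)}$ were
later proposed for the shapes by Lam, Pylyavskyy and Sakamoto \cite{LPS}, who proved
theirs for the first shape, and for the riggings by Scrimshaw \cite{Scr}. Liu and
Scrimshaw \cite{LS} used $\phi$ to describe solitons in other types.

Two questions are left by \cite{Sak2}. The first is whether energy functions
determine $\phi$ outside type $A_n^{(1)}$. The table of \cite{Sak2} does not,
already for one letter of type $D_n^{(1)}$ (Example \ref{ex:D}). The second is
whether the riggings have an intrinsic formula. In \cite{Sak2} one must first
locate the step of the recursion at which a string is last changed, and for this
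reason the survey \cite[Section 5]{Sak3} regards their origin as unexplained.
In this paper we answer both questions for all nonexceptional types.

We describe the result in a simply-laced type. For a tensor product $Y$ of KR
crystals, let $u_Y$ be its vacuum element. Let $H(u_Y,b)$ be the total energy
collected when $u_Y$ is carried through the path $b$ by the combinatorial $R$.
Fix a node $a$ and a length $l$, and put
\[
Z=B^{a,l-1}\ot B^{a,l+1}\ot\bigotimes_{a'\sim a}B^{a',l},\qquad
E_t=H\bigl(u_{B^{a,l}}^{\ot 2t},\ b\ot u_Z^{\ot t}\bigr).
\]
The main theorem (Theorem \ref{th:main}) says that $2E_t-E_{t-1}-E_{t+1}$ is always
$0$ or $1$. If it is $1$ exactly for $t=t_1<\cdots<t_m$, then $\phi(b)$ has $m$
strings of colour $a$ and length $l$, and their coriggings are $t_i-(2i-1)l$.
No tableaux, truncations or groupings occur. Theorem \ref{th:inverse} gives
$\phi^{-1}$ for arbitrary KR crystals, which addresses the problem of extending
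\cite{Sak1} mentioned in the introduction of \cite{Sak2}.

The main step is Proposition \ref{prop:min}, which expresses $H(u_Y,b)$, for every
$Y$, as a minimum over subsets of $\phi(b)$. The shape of this expression is taken
from \cite{KSY1}. The proof there uses the KP hierarchy. Ours uses Schilling's
Kashiwara operators on rigged configurations \cite{Sch}: we show that they change
neither side of an equivalent identity, and use them to remove boxes one by one.

The recursion for $\phi$ enters only through four formal properties, so the
argument also applies to the exceptional types. There our results are conditional,
since the KR crystals and the bijection are not known to exist in general, and we
do not prove that they do. We also do not treat the conjectures of \cite{LPS,Scr}
or the generalized energies of \cite{KSY2}.

Section \ref{sec:pre} fixes the notation for crystals and energies.
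Section \ref{sec:main} states the two theorems. Section \ref{sec:min} proves the
minimum formula, and Section \ref{sec:proof} deduces the theorems.
The Appendix defines rigged configurations and lists the known properties of $\phi$
that we use.

\section{Preliminaries}\label{sec:pre}

\subsection{Kirillov--Reshetikhin crystals}

Let $\g$ be an affine Lie algebra with Dynkin nodes $0,1,\ldots,n$. Put
$I_0=\{1,\ldots,n\}$ and $A_{aa'}=\langle h_a,\alpha_{a'}\rangle$.
In type $A_{2n}^{(2)}$ we label the nodes so that the classical part $\g_0$ is $C_n$.
The nonexceptional types are $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$,
$A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$. In these types the KR crystals
$B^{a,s}$ ($a\in I_0$, $s\geq1$) exist and have the properties recalled in this
section; see \cite{OS,O,HKOTT,OSS2}. Let $u_s^{(a)}\in B^{a,s}$ be the element of
weight $s\varpi_a$. The symbol $B^{a,0}$ stands for an omitted factor.

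A \emph{product} is a finite, possibly empty, tensor product of KR crystals, and a
\emph{path} is an element of a product. The \emph{vacuum} $u_Y$ of a product $Y$ is
the tensor product of the elements $u_s^{(a)}$. We use Kashiwara's convention:
$\tilde e_i$ acts on the left factor of $x\ot y$ if $\varphi_i(x)\geq\varepsilon_i(y)$,
and on the right factor otherwise. (The order of factors in \cite{OSSS,OSS2} is the
opposite one.) A path is \emph{highest} if $\tilde e_a$ kills it for all $a\in I_0$.
For any path $b$, the path $u_W\ot b$ is highest when $W$ has enough factors
$B^{a,1}$ for every $a$.

Every product $Y$ is connected, and $u_Y$ is the only element of its weight.
Hence two products with the same factors are isomorphic in exactly one way. We write
$\simeq$ for this isomorphism, which is a composition of combinatorial $R$'s. In
particular,
\begin{equation}\label{eq:id}
\mbox{the isomorphism exchanging the two blocks of $Y\ot Y$ is the identity map.}
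\end{equation}

\subsection{Energy functions}

The energy function $H$ on $B^{a,s}\ot B^{a',s'}$ vanishes at the vacuum and is
constant on classical components. It increases by $1$ under $\tilde e_0$ if
$\tilde e_0$ acts on the right factor both before and after applying $R$, decreases
by $1$ if it acts on the left factor both times, and is otherwise unchanged.
If $x\ot y\simeq y'\ot x'$, the affine combinatorial $R$ is
\[
x[d]\ot y[d']\longmapsto y'[d'-H(x\ot y)]\ot x'[d+H(x\ot y)].
\]
It satisfies the Yang--Baxter equation.

For paths $x\in X$ and $y\in Y$, let $H(x,y)$ be the sum of $H$ over all the
applications of $R$ that move the factors of $x$ to the right of those of $y$.
It is constant on the classical components of $X\ot Y$. If $x\ot y\simeq y'\ot x'$
with $y'\in Y$ and $x'\in X$, then
\begin{equation}\label{eq:add}
H(x,y\ot z)=H(x,y)+H(x',z).
\end{equation}

Each KR crystal has an intrinsic energy $D$, which vanishes at $u_s^{(a)}$
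\cite{HKOTT,OSS2}. It is extended to paths by
\[
D(b_1\ot\cdots\ot b_L)=\sum_{j=1}^L
\bigl\{H(b_1\ot\cdots\ot b_{j-1},b_j)+D(b_j^{(1)})\bigr\},
\]
where $b_j^{(1)}$ is the result of moving $b_j$ to the left end. With $y'$ as above,
\begin{equation}\label{eq:D}
D(x\ot y)=D(x)+H(x,y)+D(y').
\end{equation}
Indeed, by the Yang--Baxter equation, the term of $D(x\ot y)$ belonging to $y_j$ does
not change if we first replace $x\ot y_1\ot\cdots\ot y_{j-1}$ by the isomorphic path
$y_1'\ot\cdots\ot y'_{j-1}\ot x^{(j-1)}$. It is therefore $H(x^{(j-1)},y_j)$ plus
the $j$-th term of $D(y')$. Summing over $j$ gives (\ref{eq:D}).

Finally, for a product $Y$ and a path $b\in B$, we define the time evolution
$T_Y(b)\in B$ and the \emph{outgoing carrier} $C_Y(b)\in Y$ by
\[
u_Y\ot b\simeq T_Y(b)\ot C_Y(b).
\]

\section{Rigged configuration bijection as energy function}\label{sec:main}

From now on we work in one of the following two settings.
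\begin{itemize}
\item $\g$ is nonexceptional and $\phi$ is the bijection of \cite{KSS,OSSS,OSS2}.
No assumption is made.
\item $\g$ is exceptional. We assume that KR crystals as in Section \ref{sec:pre}
exist, and that $\phi$ has the properties (P1)--(P4) of Section \ref{app:facts}.
\end{itemize}
We record a rigged configuration as a multiset $S$ of \emph{strings} $(a,l,k)$, where
$a$ is the colour, $l$ is the length and $k\geq0$ is the corigging. The rigging is
$P_l^{(a)}-k$, where $P_l^{(a)}$ is the vacancy number. We write $Q_l^{(a)}$ for the
sum of $\min(l,l')$ over the strings $(a,l',k')$ of $S$. The constants $d_a$ and
$\kappa_a$ are defined in Section \ref{app:rc}. In untwisted types $d_a=1$. One has
$\kappa_a=1$, except that $\kappa_n=\frac12$ in type $A_{2n}^{(2)}$.

\begin{definition}
For $a\in I_0$ and $l\geq1$, put
\[
Z_{a,l}=B^{a,l-1}\ot B^{a,l+1}\ot
\bigotimes_{a'\in I_0\setminus\{a\}}(B^{a',l})^{\ot A_{aa'}A_{a'a}}.
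\]
For a path $b$ and an integer $t\geq0$, define $E_0^{(a)}=0$ and
\[
E_l^{(a)}=\frac1{d_a}H\bigl(u_l^{(a)},\ b\ot u_l^{(a)}\bigr),\qquad
E_{l,t}^{(a)}=\frac1{d_a}H\bigl((u_l^{(a)})^{\ot2t},\ b\ot u_{Z_{a,l}}^{\ot t}\bigr).
\]
For $t\geq 1$, put
$\varepsilon_{l,t}^{(a)}=2E_{l,t}^{(a)}-E_{l,t-1}^{(a)}-E_{l,t+1}^{(a)}$.
\end{definition}

Our main result is as follows. We write $x_+=\max(x,0)$.

\begin{theorem}\label{th:main}
Let $b$ be any path in any product, and let $a\in I_0$ and $l\geq1$. Let
$k_1\leq\cdots\leq k_m$ be the coriggings of the strings of colour $a$ and length $l$
in $\phi(b)$, and put $t_i=k_i+(2i-1)\kappa_al$. Then
\begin{equation}\label{eq:main}
E_l^{(a)}=Q_l^{(a)},\qquad
E_{l,t}^{(a)}=2t\,Q_l^{(a)}-\sum_{i=1}^m(t-t_i)_+ .
\end{equation}
Consequently $\phi(b)$ is given by
\begin{align}
m&=2E_l^{(a)}-E_{l-1}^{(a)}-E_{l+1}^{(a)},\label{eq:m}\\
k_1+\cdots+k_i&=\max_{t\in\mathbb{Z}_{\geq0}}
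\bigl\{E_{l,t}^{(a)}-(2E_l^{(a)}-i)\,t\bigr\}-\kappa_a\,l\,i^2
\qquad(1\leq i\leq m).\label{eq:k}
\end{align}
If $\kappa_al$ is an integer, then $\varepsilon_{l,t}^{(a)}$ equals $1$ for
$t\in\{t_1,\ldots,t_m\}$ and $0$ for all other $t$.
\end{theorem}

To state the formula for $\phi^{-1}$, we need an elementary operation on strings.

\begin{definition}\label{def:red}
Let $\g\neq A_{2n}^{(2)}$. Let $S$ be a finite multiset of strings and $Y$ a product.
Suppose that the smallest rigging of $S$ relative to $Y$ is $-j<0$. Choose a colour
$a$ in which this rigging occurs, and let $\sigma=(a,l,k)$ be a shortest string of
colour $a$ having it. Put
\[
W=(B^{a,1})^{\ot(j-1)}\ot\bigotimes_{a'\in I_0\setminus\{a\}}(B^{a',1})^{\ot(j+3)}.
\]
Let $P_s$ be the vacancy number $P_s^{(a)}$ of $S$ relative to $W\ot Y$. Let $S'$ be
obtained from $S$ by replacing $\sigma$ with $\sigma'=(a,l-1,P_{l-1})$, or by deleting
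$\sigma$ if $l=1$. We call $(a,W,S')$ a \emph{reduction} of $S$ relative to $Y$.
\end{definition}

We shall see that $P_{l-1}\geq0$, so that $S'$ is again a multiset of strings.
Relative to the empty product, every nonempty $S$ has a negative rigging, by
(\ref{eq:vac}) and (\ref{eq:pos}). So reductions relative to the empty product can be
repeated until nothing is left.

\begin{theorem}\label{th:inverse}
Let $\g\neq A_{2n}^{(2)}$, let $b\in B$, and suppose that the strings of $\phi(b)$ have
total length $M\geq1$. Put $S_M=\phi(b)$. For $i=M,\ldots,1$, let $(a_i,W_i,S_{i-1})$
be a reduction of $S_i$ relative to the empty product. Then
\[
b=C_B\,\tilde f_{a_M}\,C_{W_M}\cdots\tilde f_{a_2}\,C_{W_2}\,\tilde f_{a_1}(u_{W_1}).
\]
\end{theorem}

\begin{remark}
(a) In type $A_{2n}^{(2)}$, the inverse is obtained by applying Theorem
\ref{th:inverse} in type $A_{2n-1}^{(1)}$, through the embedding of Section
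\ref{app:facts}.

(b) The proof of Theorem \ref{th:inverse} uses only (P1), (P2) and the first half of
(P3). Hence, in any type other than $A_{2n}^{(2)}$, at most one family of bijections has
these properties.
\end{remark}

\begin{example}
In type $A_1^{(1)}$, take $b=1\ot2\ot1\ot1\ot2\in(B^{1,1})^{\ot5}$ and $l=1$. Then
$Z_{1,1}=B^{1,2}$. Each carrier $u_1^{(1)}$ moves every letter $2$ that is still in the
path one factor to the right, and collects energy $1$ from it. In
$b\ot u_{Z_{1,1}}^{\ot t}$ the two letters $2$ have $t+3$ and $t$ factors to their right.
Thus
\[
E_{1,t}^{(1)}=\min(2t,t+4)+\min(2t,t+1),
\]
and $\varepsilon_{1,t}^{(1)}=1$ exactly for $t=1,4$. There are two strings of length $1$,
with coriggings $1-1=0$ and $4-3=1$. The vacancy number is $5-4=1$, so the riggings are
$1$ and $0$.
\end{example}

\section{Energy function and subsets of a rigged configuration}\label{sec:min}

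\subsection{Formula}

We use the linear form $Y(U)$, the pairing $\ip UV$ and the cocharge $c(U)$ of Section
\ref{app:rc}. Subsets of a multiset are always counted with multiplicity. This section
is devoted to the following formula.

\begin{proposition}\label{prop:min}
For any product $Y$ and any path $b$ with $\phi(b)=S$,
\begin{equation}\label{eq:min}
H(u_Y,b)=\min_{U\subseteq S}\bigl\{Y(S\setminus U)+c(U)\bigr\}.
\end{equation}
\end{proposition}

\begin{remark}
Take $\g=A_n^{(1)}$ and $Y=B^{a,l}$. Let $\mu_s$ be the sum of the simple roots given by
the colours of the strings of $U$ of length at least $s$. Then
$Y(U)=\sum_{s\leq l}(\varpi_a|\mu_s)$ and $c(U)\geq\frac12\sum_s(\mu_s|\mu_s)$.
Since $\varpi_a$ is a shortest vector in its class modulo the root lattice,
$Y(U)\leq c(U)$. The minimum is therefore attained at $U=\emptyset$, and we recover
$H(u_l^{(a)},b)=Q_l^{(a)}$, which is \cite[Proposition 4.1]{Sak2}. For the conserved
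quantities behind that identity, see \cite{FOY}.
\end{remark}

\begin{example}\label{ex:D}
Take $\g=D_n^{(1)}$ with $n\geq4$, and $b=\bar\imath\in B^{1,1}$ with $2\leq i\leq n-1$.
Then $S$ consists of strings of length $1$ and corigging $0$, whose simple roots add up to
the root $\epsilon_1+\epsilon_i$. Every colour occurs, $c(S)=1$, and $c(U)\geq1$ for
$U\neq\emptyset$. So $H(u_Y,\bar\imath)=1$ for every nonempty $Y$. These $n-2$ paths have
different rigged configurations but the same local energy distribution in the sense of
\cite{Sak2}. In particular, the vacuum placed to the right of $b$ in Theorem
\ref{th:main} cannot be omitted.
\end{example}

Proposition \ref{prop:min} also gives a tau function formula for the energy of an initial
segment. For products of the $B^{1,s}$ of type $A_n^{(1)}$, this is due to \cite{KSY1}.

\begin{corollary}\label{cor:tau}
Let $b=x\ot y\in X\ot Y$ be highest, and let $r_\sigma$ be the riggings of $S=\phi(b)$. Then
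\[
D(x)=\max_{V\subseteq S}\Bigl\{X(V)-\tfrac12\ip VV-\sum_{\sigma\in V}d_\sigma r_\sigma\Bigr\}.
\]
\end{corollary}

\subsection{Lemmas about energy functions}

Since the vacua commute under $R$ with energy $0$, we have
\begin{equation}\label{eq:prefix}
C_Y(u_W\ot b)=C_Y(b),\qquad H(u_Y,u_W\ot b)=H(u_Y,b).
\end{equation}
By (\ref{eq:id}), for any path $x$ and any $y\in Y$,
\begin{equation}\label{eq:suffix}
C_Y(x\ot y)=y,\qquad T_Y(x\ot y)=T_Y(x)\ot C_Y(x)\simeq u_Y\ot x .
\end{equation}

\begin{lemma}\label{lem:carrier}
If $b\in B$ and $b'\in B'$ satisfy $\phi(b)=\phi(b')$, then $C_Y(b)=C_Y(b')$ for every
product $Y$.
\end{lemma}

\begin{proof}
By (P2) and (P3), the image of $u_{B'}\ot b$ in $B\ot B'$ has the same rigged configuration
as $u_B\ot b'$. Since $\phi$ is injective on $B\ot B'$, we get
$u_{B'}\ot b\simeq u_B\ot b'$. Isomorphic paths have the same outgoing carrier, by the
uniqueness of isomorphisms. Now apply (\ref{eq:prefix}).
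\end{proof}

We measure the outgoing carrier by
\[
G_Y(b)=H\bigl(C_Y(b),u_Y\bigr).
\]
By Lemma \ref{lem:carrier}, this number depends only on $Y$ and $\phi(b)$.

\begin{lemma}\label{lem:G}
Let $S=\phi(b)$.
\begin{enumerate}
\item[\rm(1)] $H(u_Y,b)+G_Y(b)=Y(S)$.
\item[\rm(2)] If $b\in Y$ is highest, then $G_Y(b)=Y(S)-c(S)$.
\item[\rm(3)] If $b\in W\ot Y$, $a\in I_0$ and $\tilde f_ab\neq0$, then
$G_Y(\tilde f_ab)=G_Y(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{eq:prefix}) and (P3) we may assume that $b$ is highest. By (\ref{eq:add}), the
left side equals $H(u_Y,b\ot u_Y)$. By (\ref{eq:D}),
\[
D(u_Y\ot b\ot u_Y)=H(u_Y,b\ot u_Y)+D\bigl(T_Y(b\ot u_Y)\bigr).
\]
The left side here is $c(S)+Y(S)$, by (P3) and (P4). By (\ref{eq:suffix}), the path
$T_Y(b\ot u_Y)$ is isomorphic to $u_Y\ot b$. It is therefore highest with rigged
configuration $S$, and its intrinsic energy is $c(S)$.

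(2) Here $T_Y(b)=u_Y$, by (\ref{eq:id}). So (\ref{eq:D}) gives
$H(u_Y,b)=D(u_Y\ot b)=c(S)$. Now use (1).

(3) Write $b=x\ot y$ with $y\in Y$. By (\ref{eq:suffix}), $C_Y(b)=y$, and
$C_Y(\tilde f_ab)$ is $y$ or $\tilde f_ay$. In the second case
$\tilde e_a(\tilde f_ay\ot u_Y)=y\ot u_Y$, because $\varepsilon_a(u_Y)=0$. Thus the two
energies are taken in the same classical component.
\end{proof}

\subsection{Reduction to a single colour}

In this subsection $\g\neq A_{2n}^{(2)}$. For a finite multiset $S$ of strings, put
\[
g_Y(S)=\max_{U\subseteq S}\bigl\{Y(U)-c(U)\bigr\}.
\]
By Lemma \ref{lem:G} (1), formula (\ref{eq:min}) is equivalent to $G_Y(b)=g_Y(S)$.
The next lemma is the counterpart of Lemma \ref{lem:G} (3) for $g_Y$.

\begin{lemma}\label{lem:box}
Let $(a,W,S')$ be a reduction of $S$ relative to $Y$.
\begin{enumerate}
\item[\rm(1)] $S'$ is a highest rigged configuration for $W\ot Y$, and $\tilde f_aS'=S$ in
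$\RC(W\ot Y)$.
\item[\rm(2)] $g_Y(S')=g_Y(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation of Definition \ref{def:red}, and take all riggings relative to
$W\ot Y$. In $S$, the string $\sigma$ has rigging $-1$. The strings of colour $a$ have
riggings at least $-1$, and at least $0$ if they are shorter than $l$. The strings of the
other colours have riggings at least $3$.

(1) Let $q$ be the largest length less than $l$ of a string of colour $a$, with $q=0$ if
there is none. Then $P_q\geq0$ and $P_l\geq-1$, since coriggings are nonnegative and
$P_0=0$. The function $s\mapsto P_s$ is concave on $[q,l]$. Hence $P_{l-1}>-1$, that is,
$P_{l-1}\geq0$.

In passing from $S$ to $S'$, the number $P_s$ increases by $2$ for $s\geq l$ and is unchanged
for $s<l$. By (\ref{eq:off}), the vacancy numbers of the other colours decrease by at most
$3$. So all riggings of $S'$ are nonnegative, and $S'$ is highest. In $S'$, the strings of
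colour $a$ and length at least $l$ have positive riggings, while $\sigma'$ has rigging $0$ if
$l>1$. By the rule in Section \ref{app:f}, the operator $\tilde f_a$ replaces $\sigma'$ by a
string of length $l$ and rigging $-1$, or creates such a string if $l=1$. It preserves the
other coriggings. The result is $S$.

(2) Write $S=S^\circ\sqcup\Lambda\sqcup\{\sigma\}$, where $S^\circ$ consists of the strings
of colours other than $a$. Fix $U^\circ\subseteq S^\circ$. It suffices to prove that the two
maxima agree when the part of $U$ in $S^\circ$ is required to be $U^\circ$. Define integers
$h_s,w_s$ $(s\geq1)$ by requiring, for all $q\geq1$,
\[
d_a\sum_{s\leq q}h_s=Y(a,q)-\ip{(a,q)}{U^\circ},\qquad
d_a\sum_{s\leq q}w_s=W(a,q)-\ip{(a,q)}{S^\circ\setminus U^\circ}.
\]
By (\ref{eq:off}), the second expression is concave and nondecreasing in $q$. Hence
\begin{equation}\label{eq:w}
w_1\geq w_2\geq\cdots\geq0 .
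\end{equation}
For a multiset $V$ of strings of colour $a$, let $v_s$ be the number of its strings of length
at least $s$. By (\ref{eq:diag}),
\[
Y(U^\circ\sqcup V)-c(U^\circ\sqcup V)=Y(U^\circ)-c(U^\circ)+d_aF(V),
\]
where
\[
F(V)=\sum_{s\geq1}(h_sv_s-v_s^2)-\sum_{\pi\in V}k_\pi .
\]
We must show that $F$ has the same maximum on the subsets of $\Lambda\sqcup\{\sigma\}$ as on
the subsets of $\Lambda\sqcup\{\sigma'\}$. We allow a string of length $0$ and corigging $0$,
which has no effect on $F$. This covers the case $l=1$.

Fix $V\subseteq\Lambda$. Let $\bar v_s$ be the number of strings of $\Lambda\setminus V$ of
length at least $s$, and put $\beta_s=w_s-2\bar v_s$. By (\ref{eq:vac}),
\[
P_s-P_{s-1}=h_s-2v_s+\beta_s-2\chi(s\leq l),
\]
where $\chi$ is $1$ or $0$ according as the condition holds or not. If $\pi$ has colour $a$,
length $q$ and corigging $P_q-r$, then
\begin{equation}\label{eq:gain}
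F(V\sqcup\{\pi\})-F(V)=\sum_{s\leq q}(h_s-2v_s-1)-P_q+r=r+\Delta(q),
\end{equation}
where
\[
\Delta(q)=\sum_{s\leq\min(q,l)}(1-\beta_s)-\sum_{l<s\leq q}(1+\beta_s).
\]
For $\sigma$ we have $(q,r)=(l,-1)$, and for $\sigma'$ we have $(q,r)=(l-1,0)$. Therefore
\[
F(V\sqcup\{\sigma'\})=F(V\sqcup\{\sigma\})+\beta_l .
\]
If $\beta_l=0$, the two values are equal. We claim that otherwise both are at most the value
of $F$ on some subset of $\Lambda$. Since subsets of $\Lambda$ occur in both maxima, this
proves (2).

Suppose that $\beta_l\geq1$. Let $\pi$ be a longest string of $\Lambda\setminus V$ among those
shorter than $l$, or the string of length $0$ if there is none. Let $q$ be its length and
$r\geq0$ its rigging. For $q<s\leq l$ we have $\bar v_s=\bar v_l$, so
$\beta_s\geq\beta_l\geq1$ by (\ref{eq:w}). Hence $\Delta(q)\geq\Delta(l-1)$, and
(\ref{eq:gain}) gives
\[
F(V\sqcup\{\pi\})\geq F(V\sqcup\{\sigma'\})>F(V\sqcup\{\sigma\}).
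\]

Suppose that $\beta_l\leq-1$. Since $w_l\geq0$, we have $\bar v_l\geq1$. Let $\pi$ be a shortest
string of $\Lambda\setminus V$ among those of length at least $l$. Let $q$ be its length and
$r\geq-1$ its rigging. For $l\leq s\leq q$ we have $\bar v_s=\bar v_l$, so
$\beta_s\leq\beta_l\leq-1$ by (\ref{eq:w}). Hence $\Delta(q)\geq\Delta(l)$, and
\[
F(V\sqcup\{\pi\})\geq F(V\sqcup\{\sigma\})>F(V\sqcup\{\sigma'\}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min} for $\g\neq A_{2n}^{(2)}$]
Fix $Y$. We prove $G_Y(b)=g_Y(S)$ for all paths $b$, by induction on the total length of the
strings of $S=\phi(b)$.

Suppose first that all riggings of $S$ relative to $Y$ are nonnegative. This includes the case
$S=\emptyset$. By (P1), $S=\phi(y)$ for a highest $y\in Y$. Lemmas \ref{lem:carrier} and
\ref{lem:G} (2) give $G_Y(b)=G_Y(y)=Y(S)-c(S)$. On the other hand, apply (\ref{eq:compl}) with
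$B=Y$. Its right side is nonnegative, so $Y(U)-c(U)\leq Y(S)-c(S)$ for all $U\subseteq S$.
Hence $g_Y(S)=Y(S)-c(S)$ as well.

Otherwise $S$ has a reduction $(a,W,S')$ relative to $Y$. By Lemma \ref{lem:box} (1) and (P1),
there is $b'\in W\ot Y$ with $\phi(b')=S'$ and $\phi(\tilde f_ab')=S$. Then
\[
G_Y(b)=G_Y(\tilde f_ab')=G_Y(b')=g_Y(S')=g_Y(S).
\]
The four equalities follow in turn from Lemma \ref{lem:carrier}, Lemma \ref{lem:G} (3), the
induction hypothesis and Lemma \ref{lem:box} (2).
\end{proof}

\subsection{The $A_{2n}^{(2)}$ case}

\begin{proof}[Proof of Proposition \ref{prop:min} for $\g=A_{2n}^{(2)}$]
We use the embedding into type $A_{2n-1}^{(1)}$ of Section \ref{app:facts}, denoted by a hat.
By the case already proved,
\[
H(u_Y,b)=H(u_{\hat Y},\hat b)
=\min_{U'\subseteq\hat S}\bigl\{\hat Y(\hat S\setminus U')+c(U')\bigr\}.
\]
Split $U'$ into parts $U^-,U^0,U^+$ according as the colour is less than, equal to or greater
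than $n$. We have $\ip{U^-}{U^+}=0$. Moreover $\hat S$ and the form $\hat Y(\cdot)$ are invariant
under the reflection $\omega:a\mapsto2n-a$. For fixed $U^0$, the expression to be minimized is
therefore a constant plus $\psi(U^-)+\psi(\omega U^+)$, with the same function $\psi$ in both terms.
So the minimum is attained with $\omega U^+=U^-$, that is, at $U'=\hat U$ for some $U\subseteq S$.
The definitions give $\hat Y(\hat U)=Y(U)$ and $c(\hat U)=c(U)$ for all $U\subseteq S$, and
(\ref{eq:min}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tau}]
The path $x$ is highest, and $T_Y(b)\simeq u_Y\ot x$ by (\ref{eq:suffix}). So (P2)--(P4) give
$D(T_Y(b))=D(x)$ and $D(u_Y\ot b)=c(S)$. By (\ref{eq:D}) and (\ref{eq:min}),
\[
D(x)=c(S)-H(u_Y,b)=\max_{V\subseteq S}\bigl\{c(S)-c(S\setminus V)-Y(V)\bigr\}.
\]
Now apply (\ref{eq:compl}) with $B=X\ot Y$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:inverse}}\label{sec:proof}

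\begin{proof}[Proof of Theorem \ref{th:main}]
Let $S=\phi(b)$. By (P3), placing a vacuum $u_Z$ to the right of $b$ replaces $c(U)$ by
$c(U)+Z(U)$. So Proposition \ref{prop:min} gives, for all products $Y$ and $Z$,
\begin{equation}\label{eq:YZ}
H(u_Y,b\ot u_Z)=Y(S)-\max_{U\subseteq S}\bigl\{Y(U)-Z(U)-c(U)\bigr\}.
\end{equation}
For $Y=Z=B^{a,l}$ the maximum is $0$, since $c(U)\geq0$. This proves $E_l^{(a)}=Q_l^{(a)}$.

Now take $Y=(B^{a,l})^{\ot2t}$ and $Z=Z_{a,l}^{\ot t}$, so that $Y(S)=2td_aQ_l^{(a)}$. Let $m(U)$
be the number of strings of $U$ of colour $a$ and length $l$. Put
\[
N(U)=\sum_{(a',l',k')\in U,\ a'\neq a}d_{a'}A_{aa'}A_{a'a}\min(l,l').
\]
We have
\begin{equation}\label{eq:delta}
2\min(l,l')-\min(l-1,l')-\min(l+1,l')=\delta_{l,l'}.
\end{equation}
Hence the function to be maximized in (\ref{eq:YZ}) is
\[
\Psi(U)=td_a\,m(U)-tN(U)-c(U).
\]

We first show that only strings of colour $a$ and length $l$ matter. Given $U$, let
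$U_0\subseteq U$ consist of $m_0=\min(m(U),t)$ such strings. Put $U_1=U\setminus U_0$ and
$m_1=m(U_1)$. By (\ref{eq:diag}) and (\ref{eq:off}),
\[
\ip{U_0}{U_1}\geq2\kappa_ad_al\,m_0m_1-m_0N(U_1)\geq td_am_1-tN(U_1).
\]
The second inequality holds because $2\kappa_al\geq1$, $m_0\leq t$ and $m_0m_1=tm_1$. Therefore
\[
\Psi(U)-\Psi(U_0)=td_am_1-tN(U_1)-\ip{U_0}{U_1}-c(U_1)\leq-c(U_1)\leq0 .
\]

Among the subsets consisting of $i$ strings of colour $a$ and length $l$, the largest value of
$\Psi$ is
\[
d_a\bigl(ti-\kappa_ali^2-k_1-\cdots-k_i\bigr)=d_a\sum_{j=1}^i(t-t_j).
\]
The $t_j$ are increasing, so the maximum over $0\leq i\leq m$ is $d_a\sum_j(t-t_j)_+$.
This proves (\ref{eq:main}).

Formula (\ref{eq:m}) follows from (\ref{eq:delta}). By (\ref{eq:main}), the expression in braces
in (\ref{eq:k}) is $it-\sum_j(t-t_j)_+$. It is at most $t_1+\cdots+t_i$, with equality for
$t_i\leq t\leq t_{i+1}$, where $t_{m+1}=\infty$. This interval contains a nonnegative integer,
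because $t_i>0$ and $t_{i+1}-t_i\geq2\kappa_al\geq1$. Since
$t_1+\cdots+t_i=k_1+\cdots+k_i+\kappa_ali^2$, we obtain (\ref{eq:k}).

Finally, if $\kappa_al$ is an integer, then the $t_i$ are distinct positive integers. The second
difference of $(t-t_i)_+$ is $\delta_{t,t_i}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inverse}]
Let $x_0$ be the empty path, and put $x_i=\tilde f_{a_i}C_{W_i}(x_{i-1})$. Note that
$C_{W_1}(x_0)=u_{W_1}$. We show by induction that $x_i\neq0$ and $\phi(x_i)=S_i$. This is clear for
$i=0$.

For $i\geq1$, Lemma \ref{lem:box} (1) and (P1) give a path $y\in W_i$ with $\phi(y)=S_{i-1}$ and
$\phi(\tilde f_{a_i}y)=S_i$. By the induction hypothesis, Lemma \ref{lem:carrier} and
(\ref{eq:suffix}), we have $C_{W_i}(x_{i-1})=C_{W_i}(y)=y$. Hence $\phi(x_i)=S_i$.

In particular $\phi(x_M)=\phi(b)$, and the same argument gives $C_B(x_M)=C_B(b)=b$.
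\end{proof}

\appendix
\section{Rigged configuration bijection}

\subsection{Rigged configurations}\label{app:rc}

We follow the normalization of \cite{HKOTT}, where our $\gamma_a,d_a$ are called $t_a,t_a^\vee$.
\begin{itemize}
\item If $\g$ is untwisted, the long roots of $\g_0$ have square length $2$, and we put
$\gamma_a=2/(\alpha_a|\alpha_a)$ and $d_a=1$.
\item If $\g$ is twisted and is not $A_{2n}^{(2)}$, the short roots of $\g_0$ have square length $2$,
and we put $\gamma_a=1$ and $d_a=(\alpha_a|\alpha_a)/2$.
\item If $\g=A_{2n}^{(2)}$, the $\alpha_a$ in this subsection are the simple roots of $B_n$, with
square lengths $4,\ldots,4,2$, and we put $\gamma_a=1$ and $d_a=2$.
\end{itemize}
Put $\kappa_a=1$, except that $\kappa_n=\frac12$ in type $A_{2n}^{(2)}$.

A \emph{string} is a triple $\sigma=(a,l,k)$ with $a\in I_0$ and integers $l\geq1$, $k\geq0$.
We write $k_\sigma=k$ and $d_\sigma=d_a$. For a product $Y$ and a second string
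$\sigma'=(a',l',k')$, define
\[
Y(\sigma)=d_a\sum_s\min(l,s),\qquad
\ip{\sigma}{\sigma'}=(\alpha_a|\alpha_{a'})\min(\gamma_{a'}l,\gamma_al').
\]
The sum runs over the factors $B^{a,s}$ of $Y$ with the given $a$, counted with multiplicity.
These numbers do not depend on the coriggings, so we also write $(a,l)$ in place of $\sigma$.
We extend them additively to finite multisets, and put
\[
c(U)=\tfrac12\ip UU+\sum_{\sigma\in U}d_\sigma k_\sigma .
\]
This is the cocharge of \cite{HKOTT,OSS2}, computed with coriggings in place of riggings.

We need three facts about the pairing, which follow directly from its definition. First, for
$U\neq\emptyset$,
\begin{equation}\label{eq:pos}
\ip UU=\int_0^\infty\Bigl|\sum_{(a,l,k)\in U,\ l>\gamma_ax}\gamma_a\alpha_a\Bigr|^2dx>0 .
\end{equation}
Second,
\begin{equation}\label{eq:diag}
\ip{(a,l)}{(a,l')}=2\kappa_ad_a\min(l,l').
\end{equation}
Third, for $a'\neq a$,
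\begin{equation}\label{eq:off}
-\frac1{d_a}\ip{(a,l)}{(a',l')}=
\begin{cases}
\min(|A_{a'a}|\,l,\ |A_{aa'}|\,l')&\g\mbox{ untwisted},\\
|A_{aa'}|\min(l,l')&\g\mbox{ twisted},\ \g\neq A_{2n}^{(2)},\\
\delta_{|a-a'|,1}\min(l,l')&\g=A_{2n}^{(2)}.
\end{cases}
\end{equation}
The right side of (\ref{eq:off}) is an integer, is concave and nondecreasing in $l$, and vanishes at
$l=0$. It is at most $A_{aa'}A_{a'a}\min(l,l')$, and it changes by at most $3$ when $l'$ changes by $1$.

Let $S$ be a finite multiset of strings. Relative to a product $B$, its \emph{vacancy numbers} and
the \emph{rigging} of $\sigma=(a,l,k)\in S$ are
\begin{equation}\label{eq:vac}
P_l^{(a)}=\frac1{d_a}\bigl\{B(a,l)-\ip{(a,l)}S\bigr\},\qquad r_\sigma=P_l^{(a)}-k .
\end{equation}
Expanding $c(S)$, we get for any decomposition $S=U\sqcup V$
\begin{equation}\label{eq:compl}
B(V)+c(U)-c(S)=\tfrac12\ip VV+\sum_{\sigma\in V}d_\sigma r_\sigma .
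\end{equation}

We call $S$ a \emph{highest rigged configuration} for $B$ if all its riggings are nonnegative. The
usual further condition, that all vacancy numbers be nonnegative, is then automatic. Indeed,
$P_l^{(a)}$ vanishes at $l=0$, is concave between consecutive lengths of strings of colour $a$, and
is nondecreasing beyond the largest such length.

\subsection{Kashiwara operators}\label{app:f}

Let $\g\neq A_{2n}^{(2)}$ and fix $B$. The operator $\tilde f_a$ acts as follows \cite{Sch,SS}.
If no string of colour $a$ has a nonpositive rigging, add a string of colour $a$, length $1$ and
rigging $-1$. Otherwise, among the strings of colour $a$ with the smallest rigging $r$, take a
longest one, lengthen it by $1$ and give it the rigging $r-1$. The coriggings of all other strings
are kept. If the new string has negative corigging, the result is $0$.

The set $\RC(B)$ is generated from the highest rigged configurations by these operators. In type
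$A_{2n}^{(2)}$ the rule for $\tilde f_n$ is different, and we do not use it.

\subsection{Known properties of the bijection}\label{app:facts}

\begin{theorem}[\cite{KSS,DS,Sak4,OSSS,OSS2}]
For nonexceptional $\g$, the maps $\phi:B\to\RC(B)$ have the following properties.
\begin{enumerate}
\item[\rm(P1)] $\phi$ is a bijection. It sends the highest paths onto the highest rigged configurations
and commutes with $\tilde f_a$ for $a\in I_0$.
\item[\rm(P2)] If $b\simeq b'$, then $\phi(b)=\phi(b')$.
\item[\rm(P3)] $\phi(u_W\ot b)=\phi(b)$ as multisets of triples $(a,l,k)$. Also, $\phi(b\ot u_Z)$ is
obtained from $\phi(b)$ by adding $Z(\sigma)/d_\sigma$ to the corigging of each string $\sigma$.
\item[\rm(P4)] If $b$ is highest, then $D(b)=c(\phi(b))$.
\end{enumerate}
\end{theorem}

Properties (P1), (P2) and (P4) are the main results of the papers cited. The second half of (P3) says
that a vacuum on the right does not change the riggings. Property (P3) is the one that underlies the
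linearization of box-ball systems \cite{KOSTY,LS}, and it is read off from the construction as follows.

In types $A_n^{(1)}$ and $D_n^{(1)}$, the map $\phi$ is computed on all paths, highest or not, by adding
the factors from left to right \cite{DS,Sak4,OSSS}. The steps for a vacuum factor leave all existing
strings and their riggings unchanged. The steps for any factor depend only on that factor and on the
colours, lengths and coriggings present. These two facts give (P3).

In the other nonexceptional types, $\phi$ is the restriction of the bijection of type $A$ or $D$ along an
embedding \cite{OSS2}. The embedding commutes with tensor products and preserves vacua. It rescales
lengths, riggings and coriggings by constants depending only on the colour. So (P3) is inherited.

We need this embedding explicitly only for $A_{2n}^{(2)}$, where the ambient type is $A_{2n-1}^{(1)}$
\cite{OSS1,OSS2}. It sends $B^{a,s}$ into $B^{a,s}\ot B^{2n-a,s}$ for $1\leq a\leq n$, commutes with the
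combinatorial $R$, and preserves $H$. It replaces a string $(a,l,k)$ with $a<n$ by the two strings
$(a,l,k)$ and $(2n-a,l,k)$, and a string $(n,l,k)$ by $(n,l,2k)$. Denoting images by a hat, one has
$\phi(\hat b)=\widehat{\phi(b)}$.

\end{document}
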